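# Relaxation of the stochastic mean curvature flow of a periodic graph by the maximum principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gassiat, Gess, Lions and Souganidis proved that Brownian forcing flattens a periodic graph moving by curvature in a time logarithmic in its initial oscillation. We give a short proof of their theorem, using two applications of the maximum principle and one Brownian event of positive probability. The proof gives more: the relaxation time is bounded independently of the initial data. A separate section gives a short proof of the other result announced in their abstract, on inhomogeneous convex Hamiltonians.

## 1. Introduction

Let $\mathbb T=\mathbb R/\mathbb Z$, $\langle p\rangle=\sqrt{1+p^2}$ and $\delta>0$. For a continuous path $\xi$, consider

$$
du=\delta\,\frac{u_{xx}}{\langle u_x\rangle^{2}}\,dt+\langle u_x\rangle\circ d\xi ,\qquad u(\cdot,0)=u_0\in C(\mathbb T). \tag{1}
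$$

We write $u(t)=u(\cdot,t)$ and $\operatorname{osc}=\max-\min$.

Solutions are understood as in [GGLS]. For smooth $u_0$ and $\xi$, the maximum principle bounds $u_x$, and classical parabolic theory [LSU] gives a unique smooth solution. If smooth data and paths converge locally uniformly to $u_0$ and $\xi$, their solutions converge locally uniformly to a limit independent of the approximation [LS1, S]. This limit is the solution of (1). We use nothing else from the theory of pathwise solutions.

Comparison with the flat solutions $\xi(t)+\text{const}$ shows that

$$
\max u(t)-\xi(t)\ \text{ is nonincreasing},\qquad \min u(t)-\xi(t)\ \text{ is nondecreasing}. \tag{2}
$$

In particular, $\operatorname{osc}u(t)$ is nonincreasing.

### Previous results

Without noise, a graph of oscillation $R$ can need a time of order $R$ to flatten; see [CM] and [GGLS, Remark 4.21]. For Brownian noise, convergence to a flat graph was studied by Es-Sarhir and von Renesse [ER], and in higher dimensions by Dabrock, Hofmanová and Röger [DHR]. Bounds independent of the data are known for certain equations with uniformly convex Hamiltonians [GG, LS2], but $\langle p\rangle$ is not uniformly convex.

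To my knowledge, the best known result for (1) is the following regularization-by-noise theorem, and its original proof is the only one available. I take it as the main theorem of [GGLS]. Theorem numbers refer to the arXiv version.

**Theorem A** ([GGLS, Theorems 1.4 and 4.20]). *Let $\xi=B$ be a Brownian motion, and let $\tau=\inf\{t\ge0:\operatorname{osc}u(t)\le2\}$. There are a deterministic $c>0$ and almost surely finite $C(B)$ and $\rho(B)$ such that, for every $u_0\in C(\mathbb T)$:*

1. $\operatorname{osc}u(t)\le C(B)\operatorname{osc}(u_0)\,e^{-ct}$ *for $t\ge0$;*
2. $\tau\le c\log(1+\operatorname{osc}u_0)+C(B)$;
3. $\|u_x(t)\|_\infty\le C(B)\operatorname{osc}(u_0)\,e^{-ct}$ *for $t\ge\tau+\rho(B)$;*
4. $\limsup_{t\to\infty}t^{-1}\log\|u_x(t)\|_{L^2}\le-4\pi^2\delta$.

In [GGLS] the last bound is written $-\delta/\lambda_1$, where $\lambda_1$ is called the first eigenvalue of $-\partial_{xx}$ but is used as the Poincaré constant. Item 4 is the stronger of the two readings. Also, the introduction of [GGLS] prints the diffusion coefficient as $\langle u_x\rangle^{-1}$, while its Theorem 4.20 has $\langle u_x\rangle^{-2}$. Section 4 covers the former version too.

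### The new result

**Theorem 1.** *Let $\xi=B$ be a Brownian motion. There is a geometrically distributed random integer $N$, depending only on $B$, with the following property. Put*

$$
K=1+2\pi\delta,\qquad \rho=N+\frac K{4\delta},\qquad \lambda=4\pi^2\delta .
$$

*Almost surely, for every $u_0\in C(\mathbb T)$,*

$$
\operatorname{osc}u(N)\le K \tag{3}
$$

*and*

$$
\|u_x(t)\|_\infty\le 2\min\{1,\operatorname{osc}u_0\}\,e^{-\lambda(t-\rho)}\qquad\text{for all }t\ge\rho. \tag{4}
$$

**Theorem 1 implies Theorem A.** Take $c=\lambda$ and $C(B)=\rho+2e^{\lambda\rho}$. Items 3 and 4 follow at once from (4). Since $\operatorname{osc}f\le\frac12\|f_x\|_\infty$ on $\mathbb T$, (4) also gives item 1 for $t\ge\rho$. For $t\le\rho$, use $\operatorname{osc}u(t)\le\operatorname{osc}u_0$. Finally, $\operatorname{osc}u(\rho)\le1$, so $\tau\le\rho$. This is item 2 without the logarithm. ∎

### Comparison of the proofs

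The original proof differentiates (1) to obtain a conservation law. It then uses:

- entropy inequalities, BV compactness and a Stieltjes identity for the mean (Theorem 4.1);
- two iteration arguments and a law of large numbers (Theorems 4.3 and 4.8, Lemma 4.7);
- a dissipation estimate involving areas of Brownian excursions, with a Borel–Cantelli argument (Theorem 4.18, Lemma 4.19);
- an $L^2$ energy estimate (Proposition 4.16).

None of these steps is used here. The whole proof is in Sections 2 and 3. First, an explicit barrier shows that a rise of the noise spreads the maximum of $u$ over the whole circle, with a bounded loss of height. Second, the noise cancels in a two-point comparison, so a parabola and a sine give the gradient decay.

Grim reapers are classical barriers [CM], and balls whose radius follows the noise are used in [DLN, SY]. Our barrier is the Minkowski sum of a grim reaper and such a ball. The two-point method is due to Kruzhkov [K], and we use the form given for deterministic equations by Andrews and Clutterbuck [AC]. The new step is the dyadic use of the barrier, starting from a single point, which gives (3).

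Section 5 reproves [GGLS, Theorem 1.2]. The results of [GGLS] on other equations, including its Theorems 1.1, 1.3 and 1.5, are neither used nor reproved.

## 2. A bound independent of the initial data

**Lemma 2.** *Let $u$ solve (1), let $\varepsilon>0$, and let $b$ be a constant with $r(t):=\xi(t)-b\ge0$ on $[s,T]$. If $u(x,s)\ge m$ for $|x-x_0|\le r(s)+\varepsilon$, then*

$$
u(x,T)\ge m-r(s)-\frac{\pi\delta\,(T-s)}{2\varepsilon}\qquad\text{for }|x-x_0|\le r(T).
$$

*Proof.* Regard $u$ as a periodic function on $\mathbb R$ and take $x_0=0$. Smooth approximations of $(u,\xi)$ satisfy the hypotheses with constants $b_n\to b$ and $m_n\to m$, and the conclusion passes to the limit. So we may assume that $u$ and $\xi$ are smooth.

Let

$$
G(p)=\frac2\pi\int_0^p\arctan q\,dq=\frac2\pi\big(p\arctan p-\log\langle p\rangle\big).
$$

Then $0\le G(p)\le|p|-\frac2\pi\log\langle p\rangle$. On the set $Q=\{s\le t\le T,\ |x|<r(t)+\varepsilon\}$, define

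$$
w(x,t)=\min_{p\in\mathbb R}\big\{px+r(t)\langle p\rangle+\varepsilon G(p)\big\}.
$$

The minimizer $p=p(x,t)$ solves

$$
r\,\frac p{\langle p\rangle}+\frac{2\varepsilon}\pi\arctan p=-x .
$$

The left side maps $\mathbb R$ onto $(-r-\varepsilon,r+\varepsilon)$ and has derivative at least $2\varepsilon/(\pi\langle p\rangle^2)$. Hence the minimizer exists, is unique and is smooth in $(x,t)$. Differentiating gives

$$
w_x=p,\qquad w_t=\dot\xi\,\langle p\rangle,\qquad w_{xx}\ge-\frac{\pi\langle p\rangle^2}{2\varepsilon}. \tag{5}
$$

The definition of $w$ gives three further facts.

- We have $w\le r$, by testing $p=0$.
- We have $w\ge0$ where $|x|\le r$, since there $px+r\langle p\rangle\ge0$ for every $p$.
- We have $w\to-\infty$ at the sides of $Q$. Indeed, put $\ell=r+\varepsilon-|x|$ and test $|p|=1/\ell$ with $px\le0$. This gives $w\le1+r+\frac{2\varepsilon}\pi\log\ell$.

Fix $V>\pi\delta/(2\varepsilon)$. By the third fact, $w-u-V(t-s)$ attains its maximum over $Q$. Suppose this happens at a time $t>s$. At that point $u_x=w_x=p$, $u_{xx}\ge w_{xx}$ and $w_t-u_t\ge V$. Then (1) and (5) give the contradiction

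$$
V\le w_t-u_t=-\delta\,\frac{u_{xx}}{\langle p\rangle^2}\le\frac{\pi\delta}{2\varepsilon}.
$$

So the maximum is attained at $t=s$, where it is at most $r(s)-m$ by the first fact. By the second fact, $u(x,T)\ge m-r(s)-V(T-s)$ for $|x|\le r(T)$. Let $V\downarrow\pi\delta/(2\varepsilon)$. ∎

**Definition of $N$.** For an integer $n\ge1$, put $t_0=n$. For $k\ge1$, let $t_k$ be the last time before $n$ at which $B$ equals $B(n)-1+2^{-k}$. Call $n$ *good* if all these times exist and

$$
t_{k-1}-t_k\le3^{-k}\qquad\text{for every }k\ge1 .
$$

Since $\sum_{k\ge1}3^{-k}<1$, this event depends only on the increments of $B$ in $[n-1,n]$. These events are therefore independent and have a common probability $\theta$.

The reversed path $h\mapsto B(n)-B(n-h)$ is a Brownian motion, and $n-t_k$ is its hitting time of $1-2^{-k}$. By the reflection principle, a Brownian motion fails to reach $a>0$ by time $h$ with probability $\mathbb P(|B(h)|<a)\le a/\sqrt h$. The strong Markov property, with $a=2^{-k}$ and $h=3^{-k}$, gives

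$$
\theta\ge\prod_{k\ge1}\Big(1-\big(\sqrt3/2\big)^k\Big)>0 .
$$

Let $N$ be the first good integer. It is geometric with parameter $\theta$.

**Proof of (3).** Take the times $t_k$ belonging to $n=N$, and let $s=\lim_k t_k$. Let $x_0$ be a maximum point of $u(s)$, and set

$$
m_k=\min\{u(x,t_k):|x-x_0|\le2^{-k-1}\}.
$$

Then $m_0=\min u(N)$ by periodicity, and $m_k\to\max u(s)$ by continuity.

On $[t_k,t_{k-1}]$ we have $B\ge B(t_k)$, and $B(t_{k-1})-B(t_k)=2^{-k}$. Apply Lemma 2 on this interval with $b=B(t_k)$ and $\varepsilon=2^{-k-1}$. It gives

$$
m_{k-1}\ge m_k-\pi\delta\,(2/3)^k .
$$

Summing over $k\ge1$ yields

$$
\min u(N)\ge\max u(s)-2\pi\delta .
$$

Since $B(N)-B(s)=1$, (2) gives $\max u(N)\le\max u(s)+1$. Subtracting proves (3). ∎

## 3. Exponential decay of the gradient

**Lemma 3.** *Let $u$ solve (1). Let $\omega\ge0$ be smooth on $[0,1]\times[s,T]$ and satisfy*

$$
\omega_t\ge4\delta\,\frac{\omega_{zz}}{\langle\omega_z\rangle^2}. \tag{6}
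$$

*If the inequality*

$$
u(x+z,t)-u(x,t)\le\omega(z,t)\qquad(x\in\mathbb T,\ 0\le z\le1) \tag{7}
$$

*holds at $t=s$, then it holds for all $t\in[s,T]$.*

*Proof.* Adding a small constant to $\omega$ and approximating, we may assume that $u$ and $\xi$ are smooth. Suppose that, for some $\eta>0$,

$$
Z(x,z,t)=u(x+z,t)-u(x,t)-\omega(z,t)-\eta(t-s)
$$

has a positive maximum. At a maximum point, $t>s$ by hypothesis. Also $0<z<1$, because $u$ is periodic and $\omega\ge0$.

The first derivatives in $x$ and $z$ vanish there, and the second derivative along $h\mapsto(x-h,z+2h)$ is nonpositive. Thus

$$
u_x(x+z,t)=u_x(x,t)=\omega_z,\qquad u_{xx}(x+z,t)-u_{xx}(x,t)\le4\omega_{zz}.
$$

The two slopes agree, so the noise terms cancel in $Z_t$. Hence

$$
0\le Z_t\le4\delta\,\frac{\omega_{zz}}{\langle\omega_z\rangle^2}-\omega_t-\eta<0,
$$

a contradiction. So $Z\le0$, and we let $\eta\downarrow0$. ∎

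**Proof of (4).** Put $A_0=\min\{1,\operatorname{osc}u_0\}$. By (2) and (3),

$$
\operatorname{osc}u(N)\le\min\{K,\operatorname{osc}u_0\}\le KA_0 .
$$

On $[N,\rho]$ take

$$
\omega(z,t)=A_0\big(z(1-z)+4\delta(\rho-t)\big).
$$

Since $4\delta(\rho-N)=K$, (7) holds at $t=N$. We have $\omega_t=-4\delta A_0$, $\omega_{zz}=-2A_0$ and $\langle\omega_z\rangle^2\le2$, so (6) holds. Lemma 3 gives

$$
u(x+z,\rho)-u(x,\rho)\le A_0\,z(1-z)\le A_0\,\frac{\sin\pi z}{\pi}.
$$

For the last inequality, assume by symmetry that $z\le\frac12$ and use $\pi^{-1}\sin\pi z\ge z-\pi^2z^3/6\ge z-z^2$.

For $t\ge\rho$ take

$$
\omega(z,t)=A(t)\,\frac{\sin\pi z}\pi,\qquad A'=-\frac{\lambda A}{1+A^2},\qquad A(\rho)=A_0 .
$$

Here $4\delta\,\omega_{zz}=-\lambda\omega$ and $\langle\omega_z\rangle^2\le1+A^2$, so (6) holds again. Lemma 3 gives

$$
u(x+z,t)-u(x,t)\le A(t)\min\{z,1-z\}.
$$

Replacing $(x,z)$ by $(x+z,1-z)$ gives the same bound for the opposite difference. Therefore $\|u_x(t)\|_\infty\le A(t)$.

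Finally, the equation for $A$ says that $Ae^{A^2/2}e^{\lambda t}$ is constant. Since $A_0\le1$, it follows that $A(t)\le\sqrt e\,A_0\,e^{-\lambda(t-\rho)}$. This proves (4). ∎

The proofs of Theorem 1 and Theorem A are complete.

## 4. Two complements

**The waiting time must be random.** Let $u_0=R\cos2\pi x$ with $R>0$, and suppose $|B|\le\frac1{12}$ on $[0,T]$. Lemma 2 with $b=-\frac1{12}$ and $\varepsilon=\frac1{12}$ gives

$$
u(0,T)\ge R/2-\tfrac1{12}-6\pi\delta T .
$$

The same bound holds for $-u(\frac12,T)$, because $-u$ solves (1) with path $-B$. So $\operatorname{osc}u(T)\to\infty$ as $R\to\infty$. Any $\rho$ for which (4) holds must therefore satisfy

$$
\mathbb P(\rho>T)\ge\mathbb P\big(\max_{[0,T]}|B|\le\tfrac1{12}\big).
$$

The right side decays exponentially in $T$. Thus the exponential tail in Theorem 1 is optimal up to its rate.

**The coefficient $\delta\langle u_x\rangle^{-1}$.** Theorem 1 also holds with this diffusion coefficient, with a different $K$. Section 3 still applies. Condition (6) becomes $\omega_t\ge4\delta\omega_{zz}/\langle\omega_z\rangle$, which is weaker for our two concave functions $\omega$.

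In the proof of Lemma 2, put $h=T-s$ and make two changes.

- Take $G$ even, with $G(0)=0$ and $G''=\kappa\langle p\rangle^{-3/2}$, where $\kappa$ is chosen so that $G'(\infty)=\frac12$. Then $G\ge0$, and $G(p)-|p|/2\to-\infty$ as $|p|\to\infty$.
- Replace $r(t)$ by $\tilde r(t)=r(t)+\varepsilon(T-t)/(2h)$, and work on $|x|<\tilde r(t)+\varepsilon/2$.

The three facts about $w$ hold with $\tilde r$ in place of $r$. At a maximum with $t>s$ we now get

$$
V\le\frac\delta{\kappa\varepsilon}\langle p\rangle^{1/2}-\frac\varepsilon{2h}\langle p\rangle\le\frac{\delta^2h}{2\kappa^2\varepsilon^3}.
$$

So Lemma 2 holds with $\pi\delta h/(2\varepsilon)$ replaced by $\varepsilon/2+\delta^2h^2/(2\kappa^2\varepsilon^3)$. For $\varepsilon=2^{-k-1}$ and $h\le3^{-k}$, this is at most $2^{-k-2}+4\delta^2\kappa^{-2}(8/9)^k$. Summing gives (3) with $K=\frac54+32\delta^2\kappa^{-2}$.

## 5. Inhomogeneous convex Hamiltonians

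This section is independent of the preceding ones. Let $H(x,p)$ be continuous on $\mathbb T^d\times\mathbb R^d$ and convex in $p$, and consider

$$
du+H(x,Du)\circ d\xi=0,\qquad u(0)=u_0\in C(\mathbb T^d).
$$

We make the two assumptions of [GGLS, Theorem 3.9], which is the precise form of its Theorem 1.2.

- **(E)** The values of solutions starting in any compact subset of $C(\mathbb T^d)$, taken over all $C^1$ paths and all times, form an equicontinuous family. By reparametrizing the path, it is equivalent to require this at one fixed time.
- **(C)** For some $c\in\mathbb R$, the semigroups $S_\pm(h)$ of $v_t\pm(H(x,Dv)+c)=0$ converge. That is, $S_\pm(h)f\to P_\pm f$ uniformly as $h\to\infty$, for each $f\in C(\mathbb T^d)$.

The semigroups are given by the classical Lax–Oleinik formulas

$$
S_+(h)f(x)=\inf_y\,[f(y)+\mathcal A_h(y,x)],\qquad S_-(h)f(y)=\sup_x\,[f(x)-\mathcal A_h(y,x)],
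$$

where $\mathcal A_h(y,x)$ is the least action from $y$ to $x$ in time $h$. These formulas say that $S_-(h)f\le g$ if and only if $f\le S_+(h)g$. Hence

$$
S_-(h)S_+(h)\le\mathrm{Id}\le S_+(h)S_-(h). \tag{8}
$$

Let $U_{s,t}$ be the solution operator for $H+c$ from time $s$ to time $t$. For piecewise linear $\xi$, it applies $S_+(h)$ for each rise of size $h$ and $S_-(h)$ for each fall of size $h$. For continuous $\xi$, it is defined by continuous extension in the path, which exists under (E) [GGLS0, Corollary 2.7]. The operators $U_{s,t}$ and $P_\pm$ preserve order and commute with the addition of constants. They are therefore nonexpansive in the sup norm.

**Theorem 4.** *Assume (E) and (C). Let $\xi\in C(\mathbb R)$ be unbounded above and below on $[0,\infty)$, and unbounded on $(-\infty,0]$. Put $v=u-c\xi$.*

*As $t\to\infty$, $P_+v(t)$ increases uniformly to a function $\phi^+$, and $P_-v(t)$ decreases uniformly to a function $\phi^-$. These form a conjugate pair of stationary solutions, meaning $\phi^\pm=P_\pm\phi^\mp$.*

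*There is a unique solution $\psi$ of $d\psi+(H(x,D\psi)+c)\circ d\xi=0$ on $\mathbb T^d\times\mathbb R$ with $\phi^-\le\psi\le\phi^+$. It satisfies*

$$
\|v(t)-\psi(t)\|_\infty\to0,\qquad\limsup_{t\to\infty}\psi(t)=\phi^+,\qquad\liminf_{t\to\infty}\psi(t)=\phi^- .
$$

A path given only on $[0,\infty)$ can be extended to negative times in any unbounded way. For a fixed conjugate pair, uniqueness shows that $\psi$ commutes with time shifts of $\xi$. In particular, it is statistically stationary for two-sided Brownian motion.

*Proof.* We first establish three facts. It suffices to check them for piecewise linear paths, since they pass to the limit along interpolations. Each has a mirror image, obtained by exchanging $+$ with $-$ and reversing the inequalities.

**(i)** *We have $P_+U_{s,t}\ge P_+$.* Indeed, $P_+S_+(h)=P_+$, and by (8), $P_+S_-(h)=P_+S_+(h)S_-(h)\ge P_+$.

**(ii)** *If $\phi=P_+f$, then $U_{s,t}\phi\le\phi$.* Indeed, $S_+(h)\phi=\phi$, and by (8), $S_-(h)\phi=S_-(h)S_+(h)\phi\le\phi$.

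**(iii)** *If $\xi(s)\le\xi\le\xi(t)$ on $[s,t]$, then $U_{s,t}=S_+(D)$, where $D=\xi(t)-\xi(s)$.* We call such an interval an upcrossing of height $D$. To prove the claim, normalize $\xi(s)=0$. Induction over the linear pieces gives, for $\sigma\in[s,t]$,

$$
U_{s,\sigma}\le S_+(\xi(\sigma)),\qquad S_+(D-\xi(\sigma))\,U_{s,\sigma}\ge S_+(D).
$$

On a rise this uses the semigroup property, and on a fall it uses (8). Now take $\sigma=t$.

*The conjugate pair.* By (ii) and its mirror image, $v(t)$ stays between $P_-0-M$ and $P_+0+M$ for some constant $M$. Together with (E), this makes the orbit $\{v(t):t\ge0\}$ precompact. By (i) and its mirror image, $P_\pm v(t)$ are monotone in $t$. They therefore converge uniformly to limits $\phi^\pm$. Moreover, $S_\pm(h)\to P_\pm$ uniformly on the orbit, because these maps are nonexpansive.

Let $t_n$ be the first time after $n$ at which $\xi=\xi(n)+n$, and let $s_n$ minimize $\xi$ on $[n,t_n]$. Then $[s_n,t_n]$ is an upcrossing of height $D_n\ge n$. By (iii),

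$$
v(t_n)=S_+(D_n)v(s_n)=P_+v(s_n)+o(1)\longrightarrow\phi^+ .
$$

Applying $P_-$ gives $P_-\phi^+=\phi^-$. Downcrossings give $P_+\phi^-=\phi^+$ in the same way.

*The solution $\psi$.* By (ii) and its mirror image, $\phi^-=\lim_{h\to\infty}S_-(h)\phi^+\le\phi^+$, and every $U_{s,t}$ preserves the set $I=\{f:\phi^-\le f\le\phi^+\}$. For $f\in I$ we have

$$
S_+(D)\phi^-\le S_+(D)f\le\phi^+ .
$$

So $S_+(D)I$ shrinks to $\phi^+$ as $D\to\infty$. Likewise, $S_-(D)I$ shrinks to $\phi^-$.

Every interval $[s,t]$ contains an upcrossing or a downcrossing of height $\operatorname{osc}_{[s,t]}\xi$. Hence, as $s\downarrow-\infty$, the nested sets $U_{s,t}I$ have diameters tending to zero. Their closures meet in a single point, which we call $\psi(t)$. Continuity gives $U_{t,t'}\psi(t)=\psi(t')$, so $\psi$ is a solution. Any solution that stays in $I$ for all real times has its value at $t$ in all these sets. This proves uniqueness.

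Finally, $\psi(t_n)\in S_+(D_n)I$, so $\psi(t_n)\to\phi^+$. Similarly, $\psi$ tends to $\phi^-$ along the ends of the downcrossings. The distance $\|v(t)-\psi(t)\|_\infty$ is nonincreasing and tends to zero along $t_n$, so it tends to zero. ∎

The simplification here is more modest than for Theorem A. Fact (iii) is from [GGLS0], and the inequalities behind (i) and (ii) occur in [GGLS, Lemma 3.4 and Proposition 3.10]. The change is to use $P_\pm v(t)$ as monotone quantities. This replaces the extraction and comparison of subsequences, and it identifies the limiting pair directly.
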